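# Learning in zero-sum network games follows the preference graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biggar and Shames proved that the replicator dynamic in a two-player zero-sum game has a unique attractor, namely the content of the sink component of the preference graph. We extend this to zero-sum network games with any number of players, each following the regularized leader with an arbitrary steep separable regularizer. We determine the entire chain relation, and hence all chain components and all attracting sets. Attraction holds even for arbitrary mean-based learning, including multiplicative weights with any fixed step size. We also give a stability criterion for general-sum games. Finally, we prove that deciding whether the replicator attractor is unique is NP-hard in five-player games.

## 1. Previous results and what is new

Biggar and Shames [3] treat two-player zero-sum games and their single-population symmetric version. They show that the content of the unique sink component of the preference graph is the unique, global attractor of the replicator dynamic. They ask for the attractors of other games. The best related results known to us are the following.

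- **Lower bounds.** In every normal-form game, each attracting set of the replicator contains the content of a sink component. Moreover, the content of each strong component lies in one chain component [2]. Abbadi, Laraki and Mertikopoulos [1] prove analogous lower bounds on attractors for follow-the-regularized-leader (FTRL).
- **Stability criteria.** The content of a sink component need not attract [4, 1]. It does attract under the replicator if the component is pseudoconvex in a two-player game [4], or is a cycle [5]. There are criteria covering FTRL for subgames and for sets resilient to aggregate deviations [1]; the subgame case extends [14].
- **Network games.** FTRL is Poincaré recurrent in zero-sum network games that have an interior equilibrium [13].
- **Computation.** It is conjectured in [6, §6] that a description of the replicator attractors of any game can be computed in polynomial time. The hardness results in [12, 16] concern other questions, for single-population dynamics.

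We prove four theorems.

1. Theorem 1 strengthens the main theorem of [3] in three ways at once. It allows any number of players on a network, allows arbitrary steep separable regularizers, and determines the whole chain relation. No genericity or interior equilibrium is assumed.
2. Theorem 2 proves attraction, with an explicit asymptotic rate, for all mean-based learning.
3. Theorem 3 extends the pseudoconvexity theorem of [4] to any number of players. Its strict form covers all our regularizers in polymatrix games.
4. Theorem 4 shows that, unless P = NP, no efficiently checkable characterization of attractors covers all games.

## 2. Definitions and statements

### Games

Players $i=1,\dots,N$ have finite strategy sets $S_i$. Put
$$Z=\prod_i S_i,\qquad V=\prod_i\mathbb R^{S_i},\qquad X=\prod_i\Delta(S_i)\subset V.$$
We identify pure profiles $p\in Z$ with vertices of $X$. For $x\in X$ and $H\subseteq Z$, write
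$$x(p)=\prod_i x_{ip_i},\qquad x(H)=\sum_{p\in H}x(p),\qquad \operatorname{supp}x=\{p:x(p)>0\}.$$
The *content* of $H$ is $\operatorname{cont}(H)=\{x:x(H)=1\}$. It is a union of faces of $X$. We write $H^c=Z\setminus H$.

A normal-form game has payoff field $v_{is}(x)=u_i(s,x_{-i})$. It is *polymatrix* if $v$ is linear.

A *zero-sum network game* is a linear payoff field $v(x)=Ax$ with $\langle x,Ax\rangle=0$ on $X$. This includes all zero-sum polymatrix games [8]. We allow nonzero diagonal blocks in $A$, so the case $N=1$ gives the symmetric games of [3]. Applying the definition to $(x+x')/2$ gives
$$\langle x,Ax'\rangle=-\langle x',Ax\rangle\qquad(x,x'\in X).\tag{1}$$

In either kind of game, define the aggregate deviation gain (compare [1])
$$\Phi(p,q)=\langle q-p,v(p)\rangle .$$
Two profiles are *neighbours* if they differ in exactly one coordinate. For neighbours, $\Phi(p,q)=-\Phi(q,p)$ is the deviator's gain. The *preference graph* has an arc $p\to q$ when $p,q$ are neighbours and $\Phi(p,q)\ge0$.

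A set $H\subseteq Z$ is *closed* if no arc leaves it, and *proper* if $\emptyset\ne H\ne Z$. A *sink component* is a closed strong component. For proper closed $H$, put
$$\delta_H=\min\{\Phi(q,p):q\notin H,\ p\in H,\ p,q\text{ neighbours}\}>0 .$$

### Dynamics

For each $i,s$, choose $\theta_{is}\in C^2((0,1])$ with $\theta_{is}''>0$ and $\theta_{is}'(0+)=-\infty$. Let $Q_i(y_i)$ be the maximizer of $\langle y_i,x_i\rangle-\sum_s\theta_{is}(x_{is})$ over the relative interior of $\Delta(S_i)$. The associated *regularized dynamic* is
$$\dot y=v(x),\qquad x=Q(y).\tag{2}$$
On each face of $X$ we use the same rule for the corresponding subgame. Lemma 5 shows that this defines a continuous flow on $X$.

The choice $\theta(w)=w\log w$ makes $Q$ the playerwise softmax map $\sigma$ and gives the replicator. Tsallis entropies with exponent in $(0,1)$, the log-barrier, and unequal learning rates are also covered.

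As in [3], an *attracting set* is a nonempty compact invariant set that attracts a neighbourhood uniformly. An *attractor* is a minimal attracting set.

Write $x\leadsto x'$ if, for all $\epsilon,T>0$, one can get from $x$ to $x'$ by one or more orbit segments of duration at least $T$, each followed by a jump smaller than $\epsilon$. A point is *chain recurrent* if $x\leadsto x$. The *chain components* are the classes of such points under mutual $\leadsto$.

### Results

**Theorem 1.** *Consider any regularized dynamic in any zero-sum network game.*

*(a) $x\leadsto x'$ if and only if every profile of $\operatorname{supp}x'$ is reachable in the preference graph from every profile of $\operatorname{supp}x$. In particular, the chain components are exactly the contents of the strong components.*

*(b) The attracting sets are exactly the sets $\operatorname{cont}(H)$ with $H$ nonempty and closed. The basin of $\operatorname{cont}(H)$ is $\{x:x(H)>0\}$.*

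*(c) There is a unique sink component. Its content is the unique attractor, and it attracts every interior point.*

The main theorem of [3] is part (c) for the replicator with one or two populations.

For the next result, define the *gaps* and the *lead of $H$* by
$$g_{is}(y)=\max_r y_{ir}-y_{is},\qquad G_H(y)=m_H(y)-m_{H^c}(y),$$
where $m_K(y)=\max_{p\in K}\langle p,y\rangle$.

An *$\eta$-run of length $T>0$* consists of a measurable $x:[0,T]\to X$ and a function $y:[0,T]\to V$ such that, for all $t,i,s$,
$$\Big\|y(t)-y(0)-\int_0^tAx\Big\|_\infty\le\eta T,\qquad g_{is}(y(t))>\eta T\ \Longrightarrow\ x_{is}(t)\le\eta .$$
The second condition is the mean-based property of [7]. The initial score $y(0)$ is arbitrary.

**Theorem 2.** *Let $H$ be a proper closed set in a zero-sum network game. For every $\varepsilon>0$ there is $\eta>0$ such that every $\eta$-run, of any length $T$, satisfies*
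$$G_H(y(T))\ge G_H(y(0))+(\delta_H-\varepsilon)T .$$

The constant $\delta_H$ cannot be increased in general. With one population and two strategies, $\frac{d}{dt}G_H=\delta_H$ along (2).

A *box* is a set $B=\prod_iB_i\subseteq Z$ with $1\le|B_i|\le2$. For $p\in B$, let $\bar p$ be the opposite vertex of $B$. Put
$$J_H(B)=\sum_{p\in B\cap H,\ \bar p\notin H}\Phi(p,\bar p).$$

**Theorem 3.** *Let $H$ be a proper closed set in a normal-form game.*

*(i) If $J_H(B)\le0$ for all boxes $B$, then $\operatorname{cont}(H)$ is attracting for the replicator.*

*(ii) If the game is polymatrix and $J_H(B)<0$ whenever the sum is nonempty, then $\operatorname{cont}(H)$ is attracting for every regularized dynamic.*

For two players, closedness makes these inequalities automatic except on $2\times2$ boxes with exactly three profiles in $H$. On those boxes, condition (i) is the pseudoconvexity of [4].

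**Theorem 4.** *For $n\times n\times2\times2\times2$ games given by their rational payoff tables, it is NP-hard to decide whether the replicator has a unique attractor. It is coNP-hard to decide whether a given pure profile lies in an attractor.*

Unless P = NP, this refutes the conjecture of [6] for any description from which one can efficiently count attractors or test membership of a pure profile. Adding a player with one strategy makes the payoffs sum to zero. So the network hypothesis in Theorem 1 cannot be weakened to $\sum_iu_i=0$.

## 3. Preliminaries

Write $\omega^+(x)$ and $\omega^-(x)$ for the forward and backward limit sets. We use these standard facts about flows on compact metric spaces [9, Ch. II].

- **(F1)** The relation $\leadsto$ is closed and transitive. A connected set of chain recurrent points lies in one chain component.
- **(F2)** If $a\in\omega^-(x)$ and $b\in\omega^+(x)$, then $a\leadsto x\leadsto b$.
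- **(F3)** If $\Lambda$ is attracting, $\omega^+(x)\subseteq\Lambda$ and $x\leadsto x'$, then $x'\in\Lambda$.
- **(F4)** Let $U$ be a compact neighbourhood of a nonempty compact invariant set $\Lambda$. If every point whose backward orbit stays in $U$ lies in $\Lambda$, then $\Lambda$ is attracting.

**Lemma 5.** *There is a support-preserving homeomorphism $\Gamma:X\to X$ with $\Gamma\circ Q=\sigma$. The map $Q$ is $C^1$ with symmetric Jacobian, and $Q_{is}(y)\to0$ uniformly as $g_{is}(y)\to\infty$. The dynamic (2) defines a continuous flow on $X$.*

*Proof.* Put $\psi_{is}=\exp\theta_{is}'$, with $\psi_{is}(0)=0$, and define
$$\Gamma_{is}(x)=\frac{\psi_{is}(x_{is})}{\sum_r\psi_{ir}(x_{ir})}.$$
This map is continuous and preserves supports.

Solving $\Gamma_i(x)=z_i$ amounts to finding $c>0$ with $\sum_s\psi_{is}^{-1}(cz_{is})=1$. As $c$ runs from $0$ to $\min_{s:z_{is}>0}\psi_{is}(1)/z_{is}$, this sum increases strictly and continuously from $0$ to at least $1$. Hence $\Gamma$ is bijective, and so it is a homeomorphism.

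The first-order condition for $x=Q(y)$ says that $\theta'_{is}(x_{is})-y_{is}$ is independent of $s$. This is the equation $\Gamma(x)=\sigma(y)$. The implicit function theorem gives
$$DQ_i=\operatorname{diag}(d)-\frac{dd^{\mathsf T}}{\sum_sd_s},\qquad d_s=\frac1{\theta''_{is}(x_{is})}.$$
Also $\psi_{is}(x_{is})\le e^{-g_{is}(y)}\sum_r\psi_{ir}(1)$, which gives the uniform limit.

On each face, (2) has a bounded $C^1$ right-hand side, so it has unique global solutions. In the coordinates $z=\Gamma(x)$, all of them solve
$$\dot z_{is}=z_{is}\big(v_{is}(\Gamma^{-1}z)-\langle z_i,v_i(\Gamma^{-1}z)\rangle\big).$$
This field is continuous on $X$. Each of its solutions has constant support, because $|\dot z_{is}|\le Cz_{is}$, and so is one of the facewise solutions. Thus solutions are unique. Uniqueness and the Arzelà–Ascoli theorem give continuous dependence on initial conditions. ∎

For $z=\sigma(y)$ we have $z(p)\propto e^{\langle p,y\rangle}$. Therefore
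$$\Big|\log\frac{z(H)}{1-z(H)}-G_H(y)\Big|\le\log|Z|.\tag{3}$$

## 4. A logistic inequality

The Lyapunov function used in [3] is $x(H)$. Its derivative along the replicator is
$$R_H(x)=\sum_{p\in H}x(p)\langle p-x,v(x)\rangle .$$

**Lemma 6.** *In a zero-sum network game, every proper closed $H$ satisfies*
$$R_H(x)\ge\delta_H\,x(H)(1-x(H))\qquad\text{for all }x\in X.$$

*Proof.* We have $x-p=\sum_{i,s}x_{is}\big((s,p_{-i})-p\big)$. By (1),
$$\langle p-x,Ax\rangle=-\langle x-p,Ap\rangle=\sum_{i,s}x_{is}\,\Phi((s,p_{-i}),p).$$
Hence
$$R_H(x)=\sum_i\sum_{p\in H}\sum_s x(p)\,x_{is}\,\Phi((s,p_{-i}),p).$$
Exchanging $p$ and $(s,p_{-i})$ preserves the weight $x(p)x_{is}$ and changes the sign of $\Phi$. So the terms with both profiles in $H$ cancel.

Let $P$ be a random profile with law $x(\cdot)$. Let $P^{(i)}$ be $P$ with coordinate $i$ independently resampled. The remaining terms give
$$R_H(x)\ge\delta_H\sum_i\Pr[P\in H,\ P^{(i)}\notin H].$$

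The last sum is at least $x(H)(1-x(H))$. This is the Efron–Stein inequality for an indicator, and it has a short direct proof. Take an independent copy $P'$ and change $P$ into $P'$ one coordinate at a time. If $P\in H$ and $P'\notin H$, some step leaves $H$. The $i$th step has the law of $(P,P^{(i)})$, so the union bound finishes the proof. ∎

## 5. From the replicator to all mean-based learning

Throughout this section $v(x)=Ax$, not necessarily zero-sum. We fix a proper set $H$, a number $\delta>0$, and a relatively open set $U\supseteq\operatorname{cont}(H)$ in $X$. We assume
$$R_H(x)\ge\delta\,x(H)(1-x(H))\qquad(x\in U).\tag{4}$$

At large scales, score-based learning resembles best-reply dynamics; for the replicator this idea appears in [15]. We show that (4) controls this large-scale limit, whichever algorithm produced it.

**Lemma 7.** *Let $x\in U$ and $y\in V$, with $g_{is}(y)=0$ whenever $x_{is}>0$. Then there are $p\in H$ attaining $m_H(y)$ and $q\in H^c$ attaining $m_{H^c}(y)$ such that $\langle p-q,Ax\rangle\ge\delta$.*

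*Proof.* For interior $\xi$ and $K\in\{H,H^c\}$, let $\xi^K=\sum_{p\in K}\xi(p)p/\xi(K)$ be the conditional mean. Since $\xi=\xi(H)\xi^H+\xi(H^c)\xi^{H^c}$, inequality (4) says
$$\langle\xi^H-\xi^{H^c},A\xi\rangle\ge\delta\qquad(\xi\in U\text{ interior}).\tag{5}$$

For $\kappa,b>0$, define $\xi$ by $\xi_{is}\propto(x_{is}+\kappa)e^{by_{is}}$. As $b\to\infty$, it tends to the point $x^\kappa$ given by
$$x^\kappa_{is}\propto(x_{is}+\kappa)\,\mathbf 1[g_{is}(y)=0].$$
By hypothesis, $x^\kappa\to x$ as $\kappa\to0$. So (5) applies when $\kappa$ is small and $b$ is then large.

Now $\xi(p)\propto e^{b\langle p,y\rangle}\prod_i(x_{ip_i}+\kappa)$. As $b\to\infty$, the conditional law on $K$ therefore concentrates on the profiles attaining $m_K(y)$. By (5), the maximum of $\langle p-q,Ax^\kappa\rangle$ over pairs of such maximizers is at least $\delta$. Let $\kappa\to0$. ∎

**Proposition 8.** *Put $c=1+\max_{p,q\in Z,\,x\in X}|\langle p-q,Ax\rangle|$. For each $\varepsilon>0$ there is $\eta>0$ such that every $\eta$-run of length $T$ with $G_H(y(0))\ge cT$ satisfies*
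$$G_H(y(T))\ge G_H(y(0))+(\delta-\varepsilon)T.$$
*If $U=X$, the condition on $y(0)$ can be dropped.*

*Proof.* Suppose there are counterexamples with $\eta_n\to0$. Dividing time and scores by the length of the run, we get $\eta_n$-runs $(x^n,y^n)$ of length $1$ with
$$G_H(y^n(1))-G_H(y^n(0))<\delta-\varepsilon.\tag{6}$$
Unless $U=X$, we also have $G_H(y^n(0))\ge c$. The vectors $y^n(0)$ may be unbounded.

*Passing to a limit.* Along a subsequence, $x^n$ converges weakly in $L^2$ to some $x$. Since $X$ is closed and convex, $x(t)\in X$ almost everywhere. Moreover,
$$y^n(t)-y^n(0)\to w(t):=\int_0^tAx\quad\text{uniformly}.$$

For any Lipschitz $F:V\to\mathbb R$, the functions $F(y^n(t))-F(y^n(0))$ are uniformly within $o(1)$ of a bounded equi-Lipschitz family. By Arzelà–Ascoli, we may pass to a further subsequence with the following properties, for $K\in\{H,H^c\}$.

- The function $m_K(y^n(t))-m_K(y^n(0))$ converges uniformly to a Lipschitz function $M_K(t)$.
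- For $p\in K$, the nonnegative function $m_K(y^n(t))-\langle p,y^n(t)\rangle$ converges uniformly to a limit $D_p(t)$, which is either Lipschitz or identically $+\infty$.
- Likewise, $g_{is}(y^n(t))$ converges uniformly to a limit $\ell_{is}(t)$, which is either Lipschitz or identically $+\infty$.

Whenever $D_p$ is finite,
$$D_p(t)-D_p(0)=M_K(t)-\langle p,w(t)\rangle.\tag{7}$$

For each $j\ge1$ and all large $n$, we have $x^n_{is}\le\eta_n$ on the set $\{\ell_{is}\ge1/j\}$. By weak convergence, $x_{is}=0$ almost everywhere on that set. Thus, for almost every $t$,
$$x_{is}(t)>0\ \Longrightarrow\ \ell_{is}(t)=0.\tag{8}$$

*The derivative of the limit.* Fix $t\in(0,1)$ at which $x(t)\in X$, (8) holds, $w'(t)=Ax(t)$, and both functions $M_K$ are differentiable. Almost every $t$ qualifies.

Obtain $\tilde y^n$ from $y^n(t)$ by raising each coordinate with $x_{is}(t)>0$ to $\max_ry^n_{ir}(t)$. By (8), $\tilde y^n-y^n(t)\to0$.

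We claim that $x(t)\in U$. This needs proof only if $U\ne X$. In that case the definition of $c$ gives $G_H(\tilde y^n)\ge1-o(1)$. For large $n$, every maximizer of $\langle\cdot,\tilde y^n\rangle$ on $Z$ therefore lies in $H$. Every profile of $\operatorname{supp}x(t)$ is such a maximizer, so $x(t)\in\operatorname{cont}(H)\subseteq U$.

Apply Lemma 7 to $x(t)$ and $\tilde y^n$. Some pair $(p,q)$ results for infinitely many $n$. For this pair,
$$D_p(t)=D_q(t)=0,\qquad\langle p-q,Ax(t)\rangle\ge\delta .$$
The nonnegative functions $D_p$ and $D_q$ are differentiable at $t$ by (7). They vanish at $t$, so their derivatives vanish there too. Differentiating (7) gives
$$M_H'(t)-M_{H^c}'(t)=\langle p-q,Ax(t)\rangle\ge\delta .$$
Integration gives $M_H(1)-M_{H^c}(1)\ge\delta$, contradicting (6). ∎

**Proof of Theorem 2.** By Lemma 6, Proposition 8 applies with $U=X$ and $\delta=\delta_H$. ∎

**Corollary 9.** *Let $H$ be a proper closed set in a zero-sum network game. Suppose that play always satisfies $x_{is}\le\rho(g_{is}(y))$, where $\rho(r)\to0$ as $r\to\infty$. Suppose that the scores follow either $\dot y=Ax$, or $y(t+\tau)=y(t)+\tau Ax(t)$ for $t\in\{0,\tau,2\tau,\dots\}$ with any fixed $\tau>0$. Then for every $\varepsilon>0$ there is $C$, independent of the trajectory, such that*
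$$G_H(y(t))\ge G_H(y(0))+(\delta_H-\varepsilon)t-C\qquad(t\ge0).\tag{9}$$

*Proof.* In discrete time, hold $x$ and $y$ constant between updates. Take $\eta$ from Theorem 2. There is $T_0$, independent of the trajectory, such that every segment of length at least $T_0$ is an $\eta$-run. Over shorter times, $G_H$ changes by a bounded amount. ∎

For multiplicative weights with any step size, (3) and (9) show that the probability of $H^c$ is $O(e^{-(\delta_H-\varepsilon)t})$. For fictitious play, (9) shows that only profiles in $H$ are played after finitely many rounds.

## 6. Proof of Theorem 1

**Step 1: closed sets attract.** Let $H$ be proper and closed, and put $z_t=\Gamma(x(t))$. By Lemma 5, Corollary 9 applies to interior orbits. Together with (3), it gives
$$1-z_t(H)\le C'e^{-\delta_Ht/2}\,\frac{1-z_0(H)}{z_0(H)}\qquad(t\ge0),\tag{10}$$
with $C'$ independent of the orbit. By continuity of the flow, (10) holds whenever $z_0(H)>0$.

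Since $\Gamma$ is a support-preserving homeomorphism, $\operatorname{cont}(H)$ is attracting and attracts every $x$ with $x(H)>0$. All other points lie in the compact invariant set $\operatorname{cont}(H^c)$. This identifies the basin.

The reversed flow is the regularized dynamic of $-A$, for which $H^c$ is closed. Hence
$$x(H)<1\ \Longrightarrow\ \omega^-(x)\subseteq\operatorname{cont}(H^c).\tag{11}$$

Steps 2 and 3 are lower bounds of the kind proved in [1, 2]. We include proofs for our class of games and dynamics.

**Step 2: an arc $p\to q$ gives $p\leadsto q$.** On the edge $[p,q]$, the relevant score difference has derivative $\langle q-p,Ax\rangle$. This is affine in $x$ and equals $\Phi(p,q)$ at both ends, so it is constant. If it is positive, an orbit runs from $p$ to $q$. If it is zero, the edge consists of rest points. Apply (F1) and (F2).

**Step 3: for each $x$ there are $p,p'\in\operatorname{supp}x$ with $p\leadsto x\leadsto p'$.** We induct on the dimension of the face containing $x$ in its relative interior. Vertices are rest points, which gives the base case. Restricting to a subgame, we may assume that the face is $X$.

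Let $\Pi$ be the orthogonal projection onto $V_0=\{y:\sum_sy_{is}=0\text{ for all }i\}$. The map $Q$ identifies $V_0$ homeomorphically with the interior of $X$, and the dynamic becomes $\dot y=\Pi AQ(y)$.

*Case A: there is no interior rest point.* We use the classical averaging argument [11]. Suppose that $\omega^+(x)$ is interior. Then the forward orbit stays in a compact subset of the interior, so $y(t)$ is bounded. Hence
$$\Pi A\Big(\frac1t\int_0^tx\Big)=\frac{y(t)-y(0)}t\to0 .$$
Any limit point of these averages is an interior rest point, a contradiction. So $\omega^+(x)$ meets the boundary, and likewise so does $\omega^-(x)$. The claim follows from (F1), (F2) and the induction hypothesis.

*Case B: there is an interior rest point $x^*$.* We follow [13]. Since $\Pi Ax^*=0$, equation (1) gives $\langle x-x^*,Ax\rangle=0$ on $X$. Define
$$E(x)=\sum_{i,s}\int_{x^*_{is}}^{x_{is}}(w-x^*_{is})\,\theta''_{is}(w)\,dw .$$
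Along interior orbits, $\frac d{dt}\theta'_{is}(x_{is})-(Ax)_{is}$ is independent of $s$. Therefore $\dot E=\langle x-x^*,Ax\rangle=0$.

Each summand of $E$ is nonnegative. It tends to $\infty$ as $x_{is}\to0$, because $\theta'_{is}(0+)=-\infty$. So the sublevel sets of $E\circ Q$ are compact invariant sets exhausting $V_0$.

By (1), $\Pi A\Pi$ is skew-symmetric. The Jacobian $DQ$ is symmetric with range in $V_0$. The divergence of the field is therefore $\operatorname{tr}(\Pi A\Pi\,DQ)=0$. By the theorems of Liouville and Poincaré, recurrent points are dense. By (F1), the whole face lies in one chain component, which proves the claim.

**Step 4: conclusion.**

(a) Suppose that the reachability condition holds. Step 3 gives $p\in\operatorname{supp}x$ and $q\in\operatorname{supp}x'$ with $x\leadsto p$ and $q\leadsto x'$. Step 2 gives $p\leadsto q$. Hence $x\leadsto x'$.

Conversely, let $x\leadsto x'$ and $p\in\operatorname{supp}x$. The set $H$ of profiles reachable from $p$ is closed, and $x(H)>0$. By Step 1 and (F3), $x'\in\operatorname{cont}(H)$. (This is trivial if $H=Z$.)

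(b) By Step 1, it remains to identify an arbitrary attracting set $\Lambda$. Put $H=\Lambda\cap Z$. By (F3) and Steps 2 and 3, $H$ is nonempty and closed, and $\operatorname{cont}(H)\subseteq\Lambda$.

Suppose that $x\in\Lambda$ has $x(H)<1$, and take $a\in\omega^-(x)$. Then $a\in\Lambda$, and $a\in\operatorname{cont}(H^c)$ by (11). Step 3 and (F3) put a profile of $\operatorname{supp}a\subseteq H^c$ in $\Lambda$. This contradicts the definition of $H$.

(c) A finite directed graph has a sink component. Two different ones would have disjoint contents, each attracting every interior point, which is impossible. The unique sink component lies in every nonempty closed set, so (b) finishes the proof. ∎

## 7. Proof of Theorem 3

Write $\mu=1-x(H)$. In a normal-form game, multilinearity gives
$$\langle q-x,v(x)\rangle=\sum_px(p)\Phi(p,q).$$
Every ordered pair $(p,q)$ is a pair of opposite vertices of exactly one box $B$. The weight $c_B=x(p)x(\bar p)$ is the same for all $p\in B$. Since $R_H=-R_{H^c}$,
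$$R_H(x)=-\sum_{q\notin H}\sum_{p\in Z}x(p)x(q)\Phi(p,q)\ \ge\ -\sum_Bc_BJ_H(B)-C\mu^2,\tag{12}$$
where $C=\max|\Phi|$.

**(i)** Let $\mu>0$ be small. Choose $q\notin H$ maximizing $x(q)$, so that $\mu/|Z|\le x(q)\le\mu$. Some player $i$ has $x_{iq_i}\le\mu^{1/N}$. Replacing $q_i$ by a most likely strategy of $i$ gives a neighbour $p$ with
$$x(p)\ge x(q)\,\mu^{-1/N}/|Z|>x(q).$$
By the choice of $q$, we have $p\in H$.

The box $\{p,q\}$ contributes at least $\delta_H\mu^{2-1/N}/|Z|^3$ to the right side of (12). All other boxes contribute nonnegatively. Hence $R_H>0$ on $\{0<\mu\le\mu_0\}$ for some $\mu_0>0$. Thus $\mu$ is a strict local Lyapunov function with zero set $\operatorname{cont}(H)$, which is therefore attracting.

**(ii)** Let $n_B$ be the number of terms in $J_H(B)$. There is $\delta>0$ with $J_H(B)\le-2\delta n_B$ for all $B$. Also $\sum_Bc_Bn_B=x(H)\mu$. So (12) gives
$$R_H(x)\ge2\delta\,x(H)\mu-C\mu^2,$$
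and (4) holds on a neighbourhood of $\operatorname{cont}(H)$.

Take $\eta$ from Proposition 8 with $\varepsilon=\delta/2$. By Lemma 5, we can fix $T$ so large that every interior orbit segment of length $T$ is an $\eta$-run. Iterating the proposition gives a constant $C'$ such that
$$G_H(y(t))\ge G_H(y(0))+\delta t/2-C'\qquad\text{whenever }G_H(y(0))\ge cT .$$
By (3) and continuity of the flow, an estimate of the form (10) holds whenever $z_0(H)$ is close enough to $1$. So $\operatorname{cont}(H)$ is attracting. ∎

## 8. Proof of Theorem 4

We reduce from CLIQUE. Encoding cliques by uniform mixed strategies is classical [10]. The instability we create is a mixed "local source" in the sense of [4]. We use one result of [2]:

> **(BS)** In a normal-form game, with ties allowed, every attracting set of the replicator contains the content of a sink component.

### The game

Take a graph on $\{1,\dots,n\}$ with at least one edge and adjacency matrix $W$. Let $2\le k\le n$, and put $\lambda=1/(2k^2)$ and $K=8/\lambda^2$.

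Players 1 and 2 choose vertices, with mixed strategies $a,b$. Players 3, 4 and 5 choose from $\{0,1\}$, playing $1$ with probabilities $\alpha,\beta,\gamma$. Put
$$L_3=a\cdot b-\tfrac1k+\lambda,\qquad L_4=a^{\mathsf T}Wb-1+\tfrac1k+\lambda,$$
so that $|L_3|,|L_4|<1$. The multilinear payoffs are
$$\begin{aligned}u_1=u_2&=(1-\alpha)(1-\beta)\,a\cdot b,& u_3&=\alpha\big(L_3-2\beta(1-2\gamma)\big),\\ u_5&=\gamma(K\alpha\beta-1),& u_4&=\beta\big(L_4-2\alpha(1-2\gamma)\big).\end{aligned}$$
The payoff table is computable in polynomial time. Write $\hat\alpha=\log\frac\alpha{1-\alpha}$, and similarly for $\beta,\gamma$. For coordinates in $(0,1)$, the replicator equations give
$$\hat\alpha'=L_3-2\beta(1-2\gamma),\qquad\hat\beta'=L_4-2\alpha(1-2\gamma),\qquad\hat\gamma'=K\alpha\beta-1.\tag{13}$$

### Its sink components

Group the pure profiles into layers according to their last three coordinates. Let $H$ be the union of layers $000$, $100$ and $010$, and let $H'$ be layer $111$. The payoff formulas show that both sets are closed. From every other profile, player 5 has an arc into one of them.

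Layers $100$, $010$ and $111$ are strongly connected, because players 1 and 2 are indifferent there. We also have the following arcs:

- $(r,r;010)\to(r,r;000)\to(r,r;100)$ for every $r$;
- $(r,s;100)\to(r,s;000)\to(r,r;000)$ for $r\ne s$;
- $(r,s;000)\to(r,s;010)$ whenever $rs$ is an edge.

So $H$ is strongly connected, and $H,H'$ are the only sink components. Their contents are
$$\Lambda=\{\gamma=0,\ \alpha\beta=0\},\qquad\Lambda'=\{\alpha=\beta=\gamma=1\}.$$
The set $\Lambda'$ is a connected set of rest points. It is attracting, because near it all three derivatives in (13) exceed a positive constant.

### If there is a $k$-clique, $\Lambda'$ is the only attractor

Let $a=b$ be uniform on the clique. Then $a,b$ stay fixed and $L_3=L_4=\lambda$. On the invariant square where also $\alpha=\beta$,
$$\hat\alpha'=\lambda-2\alpha(1-2\gamma),\qquad\hat\gamma'=K\alpha^2-1 .$$
In the coordinates $(\alpha,\gamma)$, an orbit runs along $\gamma=0$ from $(0,0)\in\Lambda$ to $(\lambda/2,0)$.

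Now start at $(\lambda/2,\gamma_0)$ with $0<\gamma_0<1$. Whenever $\alpha=\lambda/2$, we have $\hat\alpha'=2\lambda\gamma>0$. So $\alpha\ge\lambda/2$ for all later times. Hence $\hat\gamma'\ge1$ and $\gamma\to1$. Eventually $\hat\alpha'\ge\lambda$, so $\alpha\to1$.

Letting $\gamma_0\to0$ and using (F1) and (F2), we get $(0,0)\leadsto(1,1)\in\Lambda'$. By (F1) and (F3), every attracting set containing $\Lambda$ contains $\Lambda'$. By (BS), every attracting set therefore contains $\Lambda'$.

### If there is no $k$-clique, $\Lambda$ is a second attractor

We apply (F4) with $U=\{\alpha\beta\le1/(2K),\ \gamma\le1/4\}$. Consider an orbit that stays in $U$ for all $t\le0$. All limits below are as $t\to-\infty$.

If $\gamma>0$, then $\hat\gamma'\le-1/2$ forces $\gamma\to1$, which is impossible. So $\gamma=0$. Suppose for contradiction that $\alpha\beta>0$.

First, *neither $\alpha$ nor $\beta$ tends to $1$.* If $\alpha\to1$, then $\beta<1$ and $\hat\beta'\le-1/2$ at all sufficiently early times. So $\beta\to1$ as well, and the orbit leaves $U$. The other case is symmetric.

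The pair $(a,b)$ follows the replicator of the coordination game with common payoff $a\cdot b$, at speed $(1-\alpha)(1-\beta)$. We claim that this speed has infinite integral over $(-\infty,0]$. Otherwise, being Lipschitz, it tends to $0$, so $\max(\alpha,\beta)\to1$. Since $\min(\alpha,\beta)<1/2$ in $U$, continuity forces one fixed coordinate to tend to $1$. We have excluded this.

Thus $(a,b)$ traverses an entire backward orbit of the coordination game. In that game,
$$(a\cdot b)'=\sum_ra_r(b_r-a\cdot b)^2+\sum_rb_r(a_r-a\cdot b)^2,$$
which vanishes only at rest points. So the backward limit set is a connected set of rest points on which $a\cdot b$ is constant.

If this constant is $0$, then $L_3\to\lambda-1/k<0$. Otherwise, the displayed formula shows that each limit point has $a=b$ uniform on some vertex set $I$. There are finitely many such points, so the limit is a single one. There are three cases.

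- If $|I|>k$, then $\lim L_3\le\lambda-\frac1{k(k+1)}<0$.
- If $|I|<k$, the limit has $a^{\mathsf T}Wb\le1-\frac1{k-1}$, so $\lim L_4\le\lambda-\frac1{k(k-1)}<0$.
- If $|I|=k$, then $I$ misses an edge, so $\lim L_4\le\lambda-\frac2{k^2}<0$.

In every case, $L_3$ or $L_4$ has a negative limit. Since $\gamma=0$, (13) gives $\hat\alpha'\le L_3$ and $\hat\beta'\le L_4$. Therefore $\alpha\to1$ or $\beta\to1$, a contradiction.

By (F4), $\Lambda$ is attracting. By (BS), the attractors are exactly $\Lambda$ and $\Lambda'$.

The attractor is therefore unique exactly when the graph has a $k$-clique. The profile $(1,1;000)$ lies in an attractor exactly when it has none. ∎

## 9. Scope

The constant $\eta$ in Theorem 2 comes from compactness and is not explicit. In discrete time we prove attraction but do not claim minimality. Theorem 3 is not claimed to contain the cycle theorem of [5], or the results of [1] for general regularizers in non-polymatrix games. Theorem 4 uses five players and payoff ties; it does not settle the two-player or tie-free case.
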